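# Maximal subalgebras of the exceptional Lie algebras $F_4$ and $G_2$ in characteristic three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the maximal subalgebras of the Lie algebra of type $F_4$ over an algebraically closed field of characteristic three. There are eleven conjugacy classes. Seven are regular, two are represented by Purslow's examples, and two are new. In particular, the maximal Ermolaev subalgebra is unique up to conjugacy. We finish with type $G_2$, where there are two classes.

## 1. Introduction

Our aim is to find every maximal subalgebra of $F_4$ and $G_2$ for the bad prime $p=3$. Dynkin [Dyn52] solved the corresponding problem over the complex numbers. In good characteristic it was settled for all exceptional types by Premet and Stewart [PS19], following [HS16] and [P17].

For $p=3$ only examples have been available. The closest earlier work is Purslow's thesis [Pur18b], which treats $G_2$ for $p\ge5$ and uses GAP to obtain two maximal subalgebras of dimension $26$ in $F_4$ for $p=3$. The first is the simple Ermolaev algebra $\mathrm{Er}(1;1)^{(1)}$; see also [Pur18a] and [HS16, Remark 1.4]. The second, denoted $\mathfrak w$, has an $8$-dimensional abelian radical with quotient $W(2;\underline1)$. We complete this list.

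### 1.1. Notation

The field $k$ is algebraically closed of characteristic three. Let $G$ be a simple algebraic group with maximal torus $T$, and let $\mathfrak g$ and $\mathfrak t$ be their Lie algebras. A subalgebra is *regular* if it contains a conjugate of $\mathfrak t$. We write $\mathfrak h_{[3]}$ for the $p$-closure of $\mathfrak h$ in $\mathfrak g$. Put $\mathcal O_n=k[x_1,\dots,x_n]/(x_1^3,\dots,x_n^3)$, so that $W(n;\underline1)=\operatorname{Der}\mathcal O_n$. The irreducible restricted $\mathfrak{sl}(2)$-modules are denoted by their dimensions $\mathbf1,\mathbf2,\mathbf3$. The last of these is projective.

### 1.2. Overview of results

**Theorem 1.** *If $G$ has type $F_4$ and $p=3$, then $\mathfrak g$ has exactly eleven $G$-conjugacy classes of maximal subalgebras. They are represented by the following.*

| Subalgebra | Dimension |
|---|---|
| the four maximal parabolic subalgebras | $37,32,32,37$ |
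| the regular subalgebras $B_4$, $C_3A_1$, $A_2\widetilde A_2$ | $36,24,16$ |
| $\mathfrak e\cong(G_2\otimes1+\mathfrak{psl}(3)\otimes\mathcal O_1)\rtimes W(1;\underline1)$ | $31$ |
| $\mathfrak w$ | $26$ |
| $\mathfrak a\cong\mathfrak{sl}(3)\ltimes k^3$ | $11$ |
| $L\cong\mathrm{Er}(1;1)^{(1)}$ | $26$ |

Here $\mathfrak{psl}(3)\otimes1$ is identified with the short root ideal of the Lie algebra $G_2$.

**Theorem 2.** *If $G$ has type $G_2$ and $p=3$, then $\mathfrak g$ has exactly two $G$-conjugacy classes of maximal subalgebras. One is represented by the long root $\mathfrak{sl}(3)$. The other consists of $12$-dimensional subalgebras containing the short root ideal.*

With [PS19], this completes both types in every odd characteristic. Characteristic two, and the bad primes for $E_6,E_7,E_8$, are not treated.

The subalgebras $\mathfrak e$ and $\mathfrak a$ are the new ones. The first resembles the exotic semidirect products of [PS19]. The second is an infinitesimal analogue of the local subgroup $3^3{:}\mathrm{SL}_3(3)$ of [CLSS92], and its radical should be compared with the nil subalgebras of [LMT09].

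As in Aschbacher's work on subgroups [Asc87], we use the $27$-dimensional module. Sections 3–5 reduce the problem to simple algebras of toral rank two, and Sections 6 and 7 deal with those directly. We perform no computer calculations. Purslow's two theorems are used only at the end, to identify $L$ and to identify $\mathfrak w$ and show that it occurs.

## 2. The Albert algebra and toral elements

Until the proof of Theorem 2, $G$ has type $F_4$. Since $\mathfrak g$ is simple, a maximal subalgebra is restricted and is the normaliser of each of its non-zero ideals.

### 2.1. The Albert algebra

Let $J=H_3(\mathbb O)$ be the Albert algebra, so that $G=\operatorname{Aut}J$ and $\mathfrak g=\operatorname{Der}J$. Our reference is [Jac68]. Write $R_a$ for multiplication by $a$, and recall that $[R_a,R_b]\in\mathfrak g$. The form $\operatorname{tr}(ab)$ is associative and non-degenerate, and $\operatorname{tr}1=0$. The linearised Cayley–Hamilton identity reads
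$$\begin{aligned}(ab)w+a(bw)+b(aw)={}&\operatorname{tr}(a)bw+\operatorname{tr}(b)aw+\operatorname{tr}(w)ab\\&+s(b,w)a+s(a,w)b+s(a,b)w-n(a,b,w),\end{aligned}\tag{1}$$
where $s(a,b)=\operatorname{tr}(a)\operatorname{tr}(b)-\operatorname{tr}(ab)$ and
$$n(a,b,w)=s(a,b)\operatorname{tr}(w)-\operatorname{tr}(a)\operatorname{tr}(bw)-\operatorname{tr}(b)\operatorname{tr}(aw)+2\operatorname{tr}(a(bw)).$$

Subalgebras of $J$ are understood to contain $1$. We call a subalgebra of $\mathfrak g$ *primitive* if it stabilises no subalgebra of $J$ other than $k$ and $J$.

The roots of $F_4$ remain distinct modulo three, and the non-zero structure constants remain non-zero. Regular subalgebras therefore correspond to closed sets of roots, and the maximal ones are those in the first two rows of Theorem 1. None is primitive. A parabolic stabilises the non-negative part of a grading of $J$, the subalgebra $B_4$ kills a primitive idempotent, and the other two stabilise $H_3(C)$ for a composition subalgebra $C$ of dimension $4$ or $2$.

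### 2.2. Toral elements

Let $\kappa$ be the non-degenerate invariant form on $\mathfrak g$, and put $q(u)=\kappa(u,u)$. We normalise so that $q(h_\alpha)=2$ for long roots $\alpha$. Comparing invariant polynomials on $\mathfrak t$ gives
$$q(u^{[3]})=q(u)^3.\tag{2}$$
Also $q(u)$ depends only on the semisimple part of $u$. Hence a restricted subalgebra is totally isotropic exactly when its toral elements are isotropic.

The toral elements of $\mathfrak t$ form a split quadratic space $\mathbb F_3^4$. Its isometry group is the Weyl group, as both have order $1152$. By Witt's theorem, every restricted isometry between tori of $\mathfrak g$ is induced by $G$. So there are three classes of non-zero toral elements:

- *long* elements $h_\alpha$, whose eigenspaces on $J$ have dimensions $6,15,6$;
- *short* elements $h_\alpha$, whose centralisers lie in $B_4$;
- *isotropic* elements, whose centralisers have type $A_2\widetilde A_2$.

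We indicate the eigenspaces of a toral element by superscripts. For an isotropic toral element $z\ne0$ there are $3$-dimensional spaces $V$ and $W$ with
$$\mathfrak g^0\cap z^\perp=\mathfrak{sl}(V)+\mathfrak{sl}(W),\qquad \mathfrak g^1=V\otimes S^2W,\qquad J^0=\operatorname{End}W,\qquad J^1=V\otimes\Lambda^2W.$$
The spaces $\mathfrak g^{-1}$ and $J^{-1}$ are the duals. The long root algebra $\mathfrak{sl}(V)$ and the short root algebra $\mathfrak{sl}(W)$ commute and meet in their common centre $kz$. On their sum, $\kappa$ is the difference of the two trace forms. Consequently a toral element of this sum outside $kz$ is non-isotropic exactly when it lies in one of the summands.

Up to non-zero scalars, the form $\kappa([\cdot,\cdot],\cdot)$ on $\mathfrak g^1$ is $\det\otimes D$, where $D$ is the polarised determinant on $S^2W$, and
$$(v\otimes Q)\cdot u=v\otimes(u\otimes1-1\otimes u)Q\qquad(u\in J^0).\tag{3}$$

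Fix a $2$-dimensional totally isotropic torus $\mathfrak s\subset\mathfrak t$. Its centraliser is $\mathfrak t$, and it has eight root spaces $\mathfrak g_\chi$, each of dimension $6$. If $z$ spans $\ker\chi$, then $x\in\mathfrak g_\chi$ is the sum of a cyclic shift on $V$ with weights $a_i$ and one on $W$ with weights $b_i$. Thus
$$x^{[3]}=F(x)z,\qquad F(x)=\pm(a_0a_1a_2-b_0b_1b_2).$$
The cubic $F$ is irreducible. Any subalgebra meeting $\mathfrak t$ exactly in $\mathfrak s$ is restricted and totally isotropic.

**Lemma 2.1.** *Suppose a maximal subalgebra $\mathfrak m$ contains $h_\alpha$, where $\alpha$ is long. Then $\mathfrak m$ contains $\mathfrak t$ or is normalised by $\alpha^\vee(k^*)$.*

*Proof.* Write $\mathfrak g=\mathfrak{sl}(2)\oplus\mathfrak c\oplus(k^2\otimes U)$, with
$$[a\otimes u,b\otimes u']=\langle u,u'\rangle ab+\langle a,b\rangle\mu(u,u'),$$
where $\mu$ is symmetric with values in $\mathfrak c$. Then $\mathfrak m^0=kh_\alpha\oplus\mathfrak c'$ with $\mathfrak c'\subseteq\mathfrak c$, and $\mathfrak g^{\pm1}=(a_\pm\otimes U)\oplus ke_{\mp\alpha}$. Let $U_\pm\subseteq U$ be the projection of $\mathfrak m^{\pm1}$. Taking brackets gives $\mu(U_+,U_-)\subseteq\mathfrak c'$.

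We have $(a_+\otimes u+ce_{-\alpha})^{[3]}=\pm c\,\mu(u,u)$. So if $e_{-\alpha}$ occurs in some element of $\mathfrak m^1$, then $\mu(U_+,U_+)\subseteq\mathfrak c'$. If it does not occur, then $\langle U_-,U_-\rangle=0$. The same holds with signs reversed.

If neither of $e_{\pm\alpha}$ occurs, then $\mathfrak m$ is graded by $\alpha^\vee$. If both occur, or only $e_{-\alpha}$, then $\mathfrak m$ lies in the subalgebra
$$\mathfrak{sl}(2)+\mathfrak c'+k^2\otimes(U_++U_-)\quad\text{or}\quad ke_{-\alpha}+a_-\otimes(U_++U_-)+\mathfrak m^0+a_+\otimes U_+$$
respectively. This is graded with zero component $\mathfrak m^0$, and equals $\mathfrak m$ or $\mathfrak g$. The remaining case is symmetric. ∎

**Lemma 2.2.** *Let $\mathfrak k\subseteq\mathfrak{sl}(V)+\mathfrak{sl}(W)$ be a subalgebra with a $3$-dimensional totally isotropic abelian ideal $K$, where $z\in K\subset\mathfrak{sl}(W)$. Suppose the nilpotent elements of $K$ do not form an ideal of $\mathfrak k$. Then every irreducible $\mathfrak k$-submodule of $\mathfrak g^{\pm1}$ annihilates the copy of $K$ in $J^0$.*

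*Proof.* Commutative subalgebras of $\operatorname{End}W$ have dimension at most three, so $K$ is an associative algebra. It is local, since its elements have scalar cubes. A maximal ideal of square zero would be stable under all derivations. Hence $K=k[u]$ with $u$ regular nilpotent.

Let $\mathcal A\subset K\otimes K$ be generated by the elements $\pi(a)=a\otimes1+1\otimes a$. The kernel of multiplication $\mathcal A\to K$ is a nilpotent $\mathfrak k$-stable ideal, so it kills every irreducible submodule of $\mathfrak g^1$. It contains $d^2=2\pi(u^2)-\pi(u)^2$, where $d=u\otimes1-1\otimes u$.

Now $W\otimes W\cong k[\pi(u),d]\cong\mathcal O_2$, and $S^2W$ is the part that is even in $d$. So $d$ and $d^2$ have the same kernel on $S^2W$, and (3) applies. The argument for $\mathfrak g^{-1}$ is dual. ∎

## 3. Stabilisers of subalgebras of the Albert algebra

Two elements of $J$ with the same minimal and generic minimal polynomials are $G$-conjugate [Jac68, Chapter IX]. Hence all subalgebras isomorphic to $\mathcal O_1$ are conjugate. We need the same statement for $\mathcal O_2$.

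**Lemma 3.1.** *Let $B\cong\mathcal O_2$ be a subalgebra of $J$ with maximal ideal $\mathfrak n=(x,y)$, and put $e=[R_x,R_y]$. Then*
$$e^2w=\operatorname{tr}(w)\,x^2y^2\qquad(w\in\mathfrak n^\perp).$$
*All such subalgebras $B$ are $G$-conjugate.*

*Proof.* The trace vanishes on $B$. The derivation $e$ kills $B$, so commutes with $R_B$. It follows that $e^2=C^2-R_xR_y^2R_x$, where $C=R_xR_y+R_yR_x$.

Let $w\in\mathfrak n^\perp$, and put $\tau=\operatorname{tr}w$ and $c=x^2y^2$. For $a,b\in\mathfrak n$, identity (1) gives
$$(R_aR_b+R_bR_a+R_{ab})w=\tau ab,\qquad R_a^2w=R_{a^2}w-\tau a^2.$$
These relations hold with $\tau=0$ on $B^\perp$, which contains $B$ and $\mathfrak nw$. Therefore $C^2w=cw-2\tau c$. For $w'=R_xR_y^2R_xw=R_xR_{y^2}R_xw$ we obtain
$$w'=-R_{y^2}R_x^2w-R_{xy^2}R_xw=-R_x^2R_{y^2}w-R_xR_{xy^2}w+\tau c.$$
Adding the two expressions gives $2w'=2cw$. Thus $e^2w=\tau c$.

The self-adjoint operator $e^2$ kills $B^\perp$, so it induces a $B$-module map $B^*\cong J/B^\perp\to B$. This is non-zero on the simple socle $\mathfrak n^\perp/B^\perp$, and so is bijective. Hence $e^3=0$, the Jordan type of $e$ is $3^9$, and $B=\ker e$.

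By the tables of [S16], the non-zero orbits with $e^{[3]}=0$ are
$$A_1,\quad\widetilde A_1,\quad A_1+\widetilde A_1,\quad A_2,\quad A_2+\widetilde A_1,\quad\widetilde A_2,\quad\widetilde A_2+A_1.$$
The first five meet $B_4$, so their elements kill a primitive idempotent. For $\widetilde A_2$ we may take $e\in\mathfrak{sl}(W)$, and then $\mathrm{SL}(V)$ acts non-trivially on $\ker e$. This is impossible, since the reductive quotient of $\operatorname{Aut}\mathcal O_2$ is $\mathrm{GL}_2$. So $e$ lies in the last orbit, which determines $B$ up to conjugacy. ∎

Give $\mathcal O_1=k[x]/(x^3)$ the form which sends $(f,g)$ to the coefficient of $x^2$ in $fg$. Multiplication operators are symmetric, so we obtain $\mathcal O_1\subset H_3(k)\subset J$. The skew operators are the $f\partial-f'$. Thus $\mathfrak{so}(3)=\operatorname{Der}H_3(k)$ stabilises $\mathcal O_1$ and acts on it as $W(1;\underline1)$. Let $\mathfrak e$ be the stabiliser of $\mathcal O_1$ in $\mathfrak g$.

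**Proposition 3.2.** *A maximal subalgebra $\mathfrak m$ which is neither regular nor primitive is conjugate to $\mathfrak e$ or to the stabiliser of a subalgebra $\mathcal O_2\subset J$.*

*Proof.* We first show that $\mathfrak m$ stabilises no non-zero nil subspace closed under multiplication. Nil Jordan algebras of finite dimension are solvable, so otherwise $\mathfrak m$ stabilises some $N\ne0$ with $N^2=0$.

Let $\widehat G$ be the group of type $E_6$ preserving the norm, and let $\sigma$ be the inverse transpose, so that $G=\widehat G^\sigma$. All elements of $N$ have rank at most one, and the stabiliser $P$ of such a subspace in $\widehat G$ is parabolic [Asc87]. As $J$ is minuscule, $\operatorname{Lie}P$ is the stabiliser of $N$ in $\operatorname{Lie}\widehat G$.

By [St68, 7.5], the group $P\cap\sigma P$ contains a $\sigma$-stable maximal torus of $\widehat G$. Take a cocharacter $\lambda$ of this torus defining $P$. Then $\lambda+\sigma\lambda$ is a cocharacter of $G$, and $\mathfrak m$ lies in the sum of its non-negative weight spaces. If $\lambda+\sigma\lambda=0$, then $\sigma P$ is opposite to $P$ and stabilises $N^\perp\supseteq N$, forcing $N^\perp=J$. So $\mathfrak m$ is parabolic, a contradiction.

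Now let $B\ne k,J$ be an $\mathfrak m$-stable subalgebra. Note that $0$ and $1$ are the only idempotents of trace zero.

Suppose $\operatorname{tr}B=0$. Every proper ideal of $B$ is nil, so $B$ has no proper non-zero $\mathfrak m$-stable ideal. By Block's theorem [Blo69], $B$ is the tensor product of a simple algebra with some $\mathcal O_n$. The simple factor has no proper idempotents, so it is $k$. Since $B$ is totally isotropic, $n\le2$.

Suppose $\operatorname{tr}B\ne0$. The ideal $B\cap B^\perp$ is nil and hence zero, so $B$ is semisimple. Derivations kill central idempotents and $\mathfrak m$ lies in no $B_4$, so $B$ is simple. It does not have degree two, because complementary idempotents would then lie in one connected family while having traces $1$ and $2$. By the Albert–Jacobson extension theorem [Jac68, Chapter IX], $B$ is conjugate to $H_3(C)$ with $\dim C\in\{1,2,4\}$. The last two have regular stabilisers, and the first gives $\mathfrak m\subseteq\mathfrak e$. ∎

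**Proposition 3.3.** *The subalgebra $\mathfrak e$ has the structure given in Theorem 1. It lies in no proper parabolic subalgebra and in no $B_4$.*

*Proof.* View $x$ as a regular nilpotent element of $J^0$. By (3), $\dim\mathfrak gx=6+9+9$. So the annihilator of $x$ has dimension $28$, and $\dim\mathfrak e=31$.

The octonions of trace zero form a Lie algebra $\mathbb O_0\cong\mathfrak{psl}(3)$. For $a\in\mathbb O_0$ and $f\in\mathcal O_1$, the matrix $a\otimes f$ is skew-hermitian of trace zero. Commutation with it is therefore a derivation $\delta(a,f)$ of $J$, and this kills $x$. Together with $\operatorname{Der}\mathbb O$ these derivations span a space of dimension $28$.

For $f,g\in\{x,x^2\}$, the derivation $[\delta(a,f),\delta(b,g)]-\delta([a,b],fg)$ kills $H_3(k)$, because $a$ and $b$ generate an associative algebra. So it lies in $\operatorname{Der}\mathbb O$. It also has non-zero weight for a torus of $\mathrm{SO}_3$, and hence vanishes. This gives the structure of $\mathfrak e$.

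A proper parabolic subalgebra or a $B_4$ stabilises a non-zero subspace $N\not\ni1$ of dimension at most six. Suppose $\mathfrak e$ does so. Then $\mathfrak{psl}(3)$ acts trivially on $N$, and so does the ideal $\mathfrak{psl}(3)\otimes\mathcal O_1$. This forces $N\subseteq\mathcal O_1$. However, every non-zero $W(1;\underline1)$-submodule of $\mathcal O_1$ contains $1$. ∎

## 4. A further counterexample to Morozov's theorem

We turn to the primitive subalgebras with non-zero radical.

**Proposition 4.1.** *There exist $a_1,a_2,a_3\in\mathfrak g$ and $v_1,v_2,v_3\in J$ with $a_iv_j=\delta_{ij}$. The span $A$ of the $a_i$ is unique up to conjugacy. Its normaliser $\mathfrak a$ is primitive and isomorphic to $\mathfrak{sl}(3)\ltimes k^3$.*

*Proof.* Suppose such elements are given. Let $U$ be the span of the $v_i$ and put $R_i=R_{v_i}$. Since $[a_i,R_j]=\delta_{ij}$, the $a_i$ act as partial derivatives on the $27$ monomials $R_1^iR_2^jR_3^l1$ with $0\le i,j,l\le2$. These monomials therefore form a basis of $J$. In particular $U$ generates $J$, the space $A$ is abelian, and $J^A=k$. The trace vanishes on $AJ$, hence on all monomials except $t=R_1^2R_2^2R_3^21$. Since $v_i^3\in J^A$, we may add scalars to arrange $v_i^3=0$.

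On the subalgebra $B=\ker a_3$, identity (1) becomes $R_{ab}=-R_aR_b-R_bR_a$. It follows that $[R_1,R_2]$ kills $v_1$ and $v_2$, and so kills $B$. Hence all multiplications on $B$ commute and $B\cong\mathcal O_2$. By Lemma 3.1, $[R_1,R_2]\ne0$.

For $u,v,w\in U$, the element $[R_u,R_v]w$ is killed by $A$, so it is a scalar. The previous paragraph, applied to each basis of $U$, shows that this trilinear form is alternating and non-zero. After rescaling we have
$$[R_u,R_v]w=\det(u,v,w).\tag{4}$$
Thus $[R_1,R_2]=a_3$, and cyclically. Each $R_i^3$ commutes with all $R_j$ and kills $1$, so it is zero. These relations determine the matrices of the $R_i$ in the monomial basis.

They also give $v_1t=0$ and $v_2t\in a_3J\subseteq B^\perp$. Lemma 3.1 now yields $2v_1^2v_2^2=a_3^2t=\operatorname{tr}(t)v_1^2v_2^2$, so $\operatorname{tr}t=2$.

Given two normalised systems, let $\gamma$ be the linear map matching their monomials. It preserves the trace. The set of $b$ with $\gamma R_b=R_{\gamma b}\gamma$ contains $k+U$, and is closed under multiplication by (1). Hence $\gamma\in G$, proving uniqueness.

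For existence, use the first Tits construction $J=M_3(k)^{\oplus3}$, in which
$$(a,b,c)^\#=(a^\#-bc,\ c^\#-ab,\ b^\#-ca).$$
Let $U$ consist of the skew matrices in the second summand, identified with $k^3$ by the vector product. The matrix corresponding to $u$ has adjugate $uu^t$, and so
$$4[R_u,R_v]w=-2(u\wedge v)w^t+(w\wedge u)v^t+(v\wedge w)u^t=\det(u,v,w)\,1.$$
This is (4), and the commutators $[R_u,R_v]$ provide $A$.

The group $\mathrm{SL}_3$ acts by $(a,b,c)\mapsto(gag^{-1},gbg^t,g^{-t}cg^{-1})$ and stabilises $U$. So $\mathfrak{sl}(3)\ltimes A\subseteq\mathfrak a$. Conversely, $\mathfrak a$ acts faithfully on $k+U=\{v:Av\subseteq k\}$ and preserves (4), so $\dim\mathfrak a\le11$. Finally, an $\mathfrak a$-stable subalgebra $B'\ne k$ has $(B'/k)^A\ne0$. It therefore contains $U$ and equals $J$. ∎

**Theorem 4.2.** *A primitive maximal subalgebra $\mathfrak m$ with $\operatorname{rad}\mathfrak m\ne0$ is conjugate to $\mathfrak a$.*

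*Proof.* By semicontinuity, every element of $\mathfrak g$ has a kernel of dimension at least three on $J$. So $\mathfrak m$ has trivial centre. Let $A$ be an abelian minimal ideal, of dimension $n$. Cubes of elements of $A$ are central and hence zero. Primitivity gives $J^A=k$.

The non-zero $\mathfrak m$-module $(J/k)^A$ thus embeds in the irreducible module $A^*$, and so equals it. We obtain a basis $a_i$ of $A$ and elements $v_j$ with $a_iv_j=\delta_{ij}$. Independence of monomials gives $3^n\le27$. On the other hand, $J$ has simple socle over the restricted enveloping algebra of $A$, so $27\le3^n$. Hence $n=3$, and Proposition 4.1 applies. ∎

## 5. Semisimple maximal subalgebras

In this section $\mathfrak m$ is maximal, primitive and semisimple. Then $J^I=k$ for every non-zero ideal $I$.

By [Blo69], a minimal ideal has the form $I=S\otimes\mathcal O_n$ with $S$ simple. Define its *rank* to be the largest dimension of a torus in $I_{[3]}$. This is positive by Engel's theorem. For $p=3$, a simple Lie algebra of absolute toral rank one is $\mathfrak{sl}(2)$ or $\mathfrak{psl}(3)$ [Sk98, Theorem 6.5]. These are therefore the only possibilities for $S$ when $I$ has rank one.

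**Lemma 5.1.**

(a) *A minimal ideal is either orthogonal to $\mathfrak m$ or non-degenerate. In the second case it is a restricted simple direct summand, and its maximal tori are non-degenerate.*

(b) *Let $\mathfrak r$ be the sum of the minimal ideals orthogonal to $\mathfrak m$. Then $\mathfrak r_{[3]}$ is totally isotropic. If $\mathfrak s\subseteq\mathfrak r_{[3]}$, then $\mathfrak m\cap\mathfrak t=\mathfrak s$.*

*Proof.* (a) A degenerate minimal ideal is totally isotropic and perfect, hence orthogonal to $\mathfrak m$. A non-degenerate one is a direct summand, and is restricted because it is the centraliser in $\mathfrak m$ of its complement. Let $t$ lie in the radical of $\kappa$ on one of its maximal tori. Taking semisimple parts gives $q(u+t)=q(u)$ for all $u$ in the centraliser of that torus. This centraliser is non-degenerate, so $t=0$.

(b) On $\mathfrak r_{[3]}$, cubing is semilinear modulo $\mathfrak r$. The first claim follows from (2) by induction.

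Put $\mathfrak t'=\mathfrak m\cap\mathfrak t$. Let $t\in\mathfrak t'$ be toral and let $x\in\mathfrak r$ be a weight vector for $\mathfrak t'$. Then $x^{[3]}\in\mathfrak t'$, and applying (2) to $t+x$ gives $\kappa(t,x^{[3]})=0$. Hence $\mathfrak r+(\mathfrak t'\cap\mathfrak t'^\perp)$ is restricted, so it contains $\mathfrak s$. Thus $\mathfrak t'\subseteq\mathfrak t\cap\mathfrak s^\perp=\mathfrak s$. ∎

**Proposition 5.2.** *The algebra $\mathfrak m$ has a unique minimal ideal, and its rank is at least two.*

*Proof.* **Step 1. No minimal ideal $I$ is isomorphic to $\mathfrak{psl}(3)\otimes\mathcal O_n$.**

The irreducible restricted $I$-modules would have dimensions $1,7,27$. Let $U$ be an irreducible $\mathfrak m$-submodule of least dimension in the self-dual $25$-dimensional module $1^\perp/k$. Its $I$-composition factors are all isomorphic. They are non-trivial because $I$ is perfect and $J^I=k$. So $7$ divides $\dim U$, and comparison with $U^\perp$ gives $\dim U=7$.

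Let $\widetilde U\subset J$ be its preimage. Multiplication induces a map $S^2U\to J/\widetilde U$, and $S^2U$ has composition factors of dimensions $27$ and $1$. Hence $B=\widetilde U+\widetilde U^2$ equals $\widetilde U+ku^2$ for generic $u\in\widetilde U$. Since $k[u]\subseteq B$, we have $uB\subseteq B$ for generic $u$, and so for all $u\in\widetilde U$. Also $u^2u^2\in B$. Thus $B$ is an $\mathfrak m$-stable subalgebra of dimension $8$ or $9$, a contradiction.

**Step 2. If there are at least two minimal ideals, then $\mathfrak m\cong\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$.**

No minimal ideal contains a short toral element, as the others would then kill a primitive idempotent. A non-degenerate torus of dimension at least two contains both long and short toral elements. So a non-degenerate minimal ideal $I$ would be an $\mathfrak{sl}(2)$ with a long toral element. Its eigenspaces give $\dim J^I\ge15-6-6$, which is impossible.

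By Lemma 5.1 there are exactly two minimal ideals, each of the form $\mathfrak{sl}(2)\otimes\mathcal O_n$. Their toral elements $h\otimes1$ span a conjugate of $\mathfrak s$, whose centraliser has no non-zero nilpotent elements. So $n=0$ for both. All derivations of $\mathfrak{sl}(2)$ are inner, and the claim follows.

**Step 3. The algebra $\mathfrak m$ is not a sum of one or two copies of $\mathfrak{sl}(2)$.**

Suppose it is. Since $\mathbf3$ is projective and $3\nmid52$, there is an irreducible submodule $A\subset\mathfrak g$ with no tensor factor $\mathbf3$. Then $A\not\subseteq\mathfrak m$. The centraliser of each simple ideal lies in $\mathfrak m$, so $A$ is $\mathbf2$ or $\mathbf2\otimes\mathbf2$ respectively. Each summand of $\Lambda^2A$ is killed by a simple ideal, so $[A,A]\subseteq\mathfrak m$. The subalgebra $\mathfrak m+A$ contradicts maximality.

It remains to exclude a unique minimal ideal $I=\mathfrak{sl}(2)\otimes\mathcal O_n$ with $n\ge1$. This is orthogonal to $\mathfrak m$, so $\dim I\le26$ and $n=1$. By [Blo69], $\mathfrak m=I\rtimes\mathcal D$, where $\mathcal D\subseteq W(1;\underline1)$ is *transitive*, meaning that it preserves no proper non-zero ideal of $\mathcal O_1$. Put $z=h\otimes1$ and $K=h\otimes\mathcal O_1$. Then $\mathfrak m^0=K\rtimes\mathcal D$ acts irreducibly on $\mathfrak m^{\pm1}$, and these two spaces generate $I$.

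**Step 4. In this situation $\mathfrak m$ is totally isotropic.**

Otherwise $\mathfrak m^0$ contains a non-isotropic toral element $t$. Its image in $\mathcal D$ is non-zero, so $K=kz+[t,K]$. Thus $t$ and $K$ lie together in $\mathfrak{sl}(W)$ or in $\mathfrak{sl}(V)$. The first case contradicts $J^I=k$, by Lemma 2.2.

In the second case, $\mathfrak m\cap\mathfrak{sl}(V)$ maps onto a non-zero ideal of $\mathcal D$, which is again transitive. So some commutator in $\mathfrak m\cap\mathfrak{sl}(V)$ is a non-zero scalar plus a nilpotent matrix. Taking traces shows that this algebra is irreducible on $V$. By Burnside's theorem, $\mathfrak m^{\pm1}$ is stable under $\mathfrak{sl}(V)$. Hence $\mathfrak{sl}(V)\subseteq\mathfrak m^0$, contrary to $\dim\mathfrak m^0\le6$.

**Step 5. Construction of a larger subalgebra.**

Put $M=\mathfrak m^\perp/\mathfrak m\ne0$. Inducing from the subalgebra of codimension one that preserves $x\mathcal O_1$ shows that the irreducible restricted $\mathfrak m$-modules not killed by $I$ are $\mathbf2\otimes\mathcal O_1$ and $\mathbf3\otimes\mathcal O_1$. On these, $\delta\in\mathcal D$ acts as $\delta+c\operatorname{div}\delta$ for a constant $c$.

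In $\mathfrak{psl}(3)$ we have
$$[a,[a,u]]=-\operatorname{tr}(a^2)u+\operatorname{tr}(au)a.$$
Applying this to both summands of $(\mathfrak g^0\cap z^\perp)/kz$ shows that $(\operatorname{ad}a)^2$ is scalar on $M^0$ for all $a\in\mathfrak m^0$. An element of $\mathcal D$ not preserving $x\mathcal O_1$ acts cyclically on $\mathcal O_1$. Therefore $M$ has no composition factor $\mathbf3\otimes\mathcal O_1$.

Let $A/\mathfrak m$ be an irreducible submodule of $M$. It is not killed by $I$, since $I$ is perfect and $N_{\mathfrak g}(I)=\mathfrak m$. So $A/\mathfrak m\cong\mathbf2\otimes\mathcal O_1$. Every $I$-invariant bilinear map from this module to a trivial module has the form
$$(u\otimes f,\ v\otimes g)\mapsto\langle u,v\rangle\beta(fg).$$
Such a map is alternating, so $\kappa(A,A)=0$ and $B=A+[A,A]\subseteq\mathfrak m^\perp$.

As an $\mathfrak{sl}(2)$-module, $\Lambda^2(A/\mathfrak m)$ has no factor $\mathbf2$. Hence $I$ kills $B/A$, and the bracket modulo $A$ has the above form for a surjection $\beta:\mathcal O_1\to B/A$. Since $B/A$ is a subquotient of $M^0$, the map $\beta$ is not injective. By transitivity its kernel contains a unit.

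Let $\Phi:B/A\times A/\mathfrak m\to\mathfrak g/B$ be induced by the bracket. The Jacobi identity gives
$$\Phi(\beta(gh),v\otimes f)=\Phi(\beta(fh),v\otimes g)\qquad(f,g,h\in\mathcal O_1).$$
Taking $f=1$, we see that $\Phi(\beta(h),v\otimes g)$ depends only on $gh$ and $v$. Taking $h$ to be a unit in $\ker\beta$ gives $\Phi=0$. So $B$ is a subalgebra with $\mathfrak m\subsetneq B\subseteq\mathfrak m^\perp$, a contradiction. ∎

**Definition 5.3.** A subalgebra $\mathfrak h$ is *admissible* if it is totally isotropic, has trivial centre, contains a $2$-dimensional torus, and is the $p$-closure of a simple subalgebra $S$.

**Theorem 5.4.** *Every primitive semisimple maximal subalgebra $\mathfrak m$ is admissible.*

*Proof.* Suppose the minimal ideal $I$ is non-degenerate. Then $\mathfrak m=I$ is simple and contains a long toral element $h$. By Lemma 2.1, $\mathfrak m$ is graded by the corresponding cocharacter, and $h\in\operatorname{Lie}N_G(\mathfrak m)$, where the normaliser has its reduced structure.

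If $u\in\mathfrak m$ is homogeneous of non-zero degree, then $h+u$ is again a long toral element. So the long toral elements span an ideal, and $\mathfrak m=\operatorname{Lie}N_G(\mathfrak m)$. By maximality, $\mathfrak m$ is the Lie algebra of a maximal connected subgroup. For $p=3$ such a subgroup has maximal rank or type $A_1G_2$ [LS04]. Both are impossible, as $\mathfrak m$ is simple and not regular.

Hence $I$ is orthogonal to $\mathfrak m$, and we may assume $\mathfrak s\subseteq I_{[3]}$. Lemma 5.1 gives $\mathfrak m=\mathfrak s+[\mathfrak s,\mathfrak m]=I_{[3]}$. Every ideal of $I$ is now an ideal of $\mathfrak m$, so $I$ is simple. ∎

## 6. Totally isotropic subalgebras of toral rank two

We show that, apart from one limiting case, an admissible subalgebra is generated by a torus and three root vectors. For independent roots $\chi,\psi$ of $\mathfrak s$, and for $x\in\mathfrak g_\chi$ and $y\in\mathfrak g_\psi$, put
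$$\omega_y(x)=(\operatorname{ad}y)^2(\operatorname{ad}x)^2y\in\mathfrak g_{-\chi}.$$

**Lemma 6.1.**

(a) *We have $\kappa(x,\omega_y(x))=0$.*

(b) *If $F(x)F(y)\ne0$, then $\omega_y(x)\ne0$, and in any subalgebra containing $\mathfrak s,x,y$ the eight root spaces have equal dimension.*

(c) *Suppose $y$ is a combination of long root vectors and $F(y)\ne0$. Then $\mathfrak g_\chi$ can be identified with the symmetric $3\times3$ matrices so that $\kappa(x',\omega_y(x))=cD(x,x,x')$ with $c\ne0$. In particular, $\omega_y$ vanishes on no plane.*

*Proof.* For (a), apply (2) to
$$(x+y)^{[3]}=x^{[3]}+y^{[3]}+[x,[x,y]]+[y,[y,x]].$$
For (b), note that $\operatorname{ad}x$ is injective on $\mathfrak g_\eta$ for $\eta\ne\pm\chi$, and similarly for $y$.

For (c), take $z\in\ker\psi$ with $\chi(z)=1$. Choose weight bases indexed by $\mathbb F_3$ so that $yv_i=v_{i+1}$. Then $x=\sum v_i\otimes Q_i$, where $Q_i\in S^2W$ has weight $-i$, and we identify $x$ with $\sum Q_i$. Up to a non-zero scalar,
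$$\kappa(x',\omega_y(x))=\sum_{i,j,l}\det(v_i,v_{j+1},v_{l+2})\,D(Q_i,Q_j,Q'_l).$$
Only terms with $i+j+l=0$ contribute, and for these the determinant is $1+j-i$. The terms in $j-i$ cancel by symmetry, leaving $D(x,x,x')$. Finally, no plane of symmetric matrices consists of matrices of rank at most one. ∎

### 6.1. Varying the torus

We use toral switching and the variety of tori, ideas which go back to Winter [Win69] and Premet [P90]. Let $\mathfrak h\supset\mathfrak s$ be admissible. Then $\mathfrak h=S+\mathfrak s$, and every non-zero ideal contains $S$. Let $\mathcal T$ be the connected component of $1$ in $\{g\in G:g\mathfrak s\subseteq\mathfrak h\}$.

**Lemma 6.2.** *The variety $\mathcal T$ is smooth, with tangent space $\mathfrak t+\mathfrak h$ at $1$. Every $2$-dimensional torus of $\mathfrak h$ equals $g\mathfrak s$ for some $g\in\mathcal T$.*

*Proof.* The map $G\times\mathfrak t_{\rm reg}\to\mathfrak g$ is smooth. A regular semisimple element of $\mathfrak g$ lying in $\mathfrak h$ generates a $2$-dimensional isotropic torus. So the preimage of $\mathfrak h$ is the disjoint union of the sets $\{g:g\mathfrak s'\subseteq\mathfrak h\}\times\mathfrak s'_{\rm reg}$, over such tori $\mathfrak s'\subset\mathfrak t$. Hence $\mathcal T$ is smooth of dimension $\dim\mathfrak h+2$. Its tangent space lies in $\{u:[u,\mathfrak s]\subseteq\mathfrak h\}=\mathfrak t+\mathfrak h$, and so equals it.

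The components of the preimage have open images in $\mathfrak h$. These images are equal or disjoint, since $N_G(T)$ is transitive on the fibres. As $\mathfrak h$ is irreducible, they are equal. ∎

The conjugates $g^{-1}\mathfrak h$ with $g\in\mathcal T$ form an irreducible family of subalgebras containing $\mathfrak s$. We replace $\mathfrak h$ by a generic member. Call $\chi$ *active* if $F$ is not identically zero on $\mathfrak h_\chi$. If $\chi$ is inactive, then $F$ vanishes on the $\chi$-space of every member of the family.

Let $\mathcal W\subseteq\mathrm{GL}_2(\mathbb F_3)$ be the group induced on $\mathfrak s$ by those $n\in N_G(\mathfrak s)$ with $\mathcal Tn=\mathcal T$. It permutes the active roots. The isotropic restricted embeddings of $\mathfrak s$ form one $G$-orbit, so $\mathcal T$ maps onto a connected component of the set of such embeddings into $\mathfrak h$. In particular, $\mathcal W$ contains every automorphism of $\mathfrak s$ that is joined to the inclusion by a connected family of embeddings into $\mathfrak h$.

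**Proposition 6.3.** *Either all eight roots are active, or none is. In the second case $\mathfrak h$ is simple, all eight root spaces have dimension one, and for some toral $z\in\mathfrak s$ we have $\mathfrak h^0=kz\oplus\mathfrak{sl}(2)$ and $\mathfrak h^{\pm1}\cong\mathbf3$.*

*Proof.* Suppose $x\in\mathfrak h_\chi$ has $x^{[3]}=z\ne0$ toral, and take a toral $h\in\mathfrak s$ with $\chi(h)=1$. The elements $h+\lambda x+\mu z$ with $\lambda^3+\mu^3=\mu$ form a connected curve of toral elements. So $\mathcal W$ contains the transvection $h\mapsto h+z$. If two independent roots are active, then $\mathcal W\supseteq\mathrm{SL}_2(\mathbb F_3)$ and all roots are active.

Next suppose $\pm\psi$ are inactive. Let $t=[y,\bar y]$ with $y\in\mathfrak h_\psi$ and $\bar y\in\mathfrak h_{-\psi}$, and assume $\psi(t)=0$. For the embedding $s\mapsto s-\lambda\psi(s)y$, the element $\bar y+\lambda t$ has weight $-\psi$ and cube $\lambda^3t^{[3]}$. Therefore $t=0$.

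It follows that $[y,\bar y]=b_\psi(y,\bar y)h_\psi$ for a bilinear form $b_\psi$ and an element with $\psi(h_\psi)=2$. Let $\Sigma$ be the set of such $\psi$ with $b_\psi\ne0$. For $\psi\in\Sigma$ we obtain an $\mathfrak{sl}(2)$-triple with $y^{[3]}=\bar y^{[3]}=0$, so $h_\psi$ is toral. The non-zero toral elements of $\mathfrak{sl}(2)$ form a connected set, so the reflection $r_\psi:s\mapsto s-\psi(s)h_\psi$ belongs to $\mathcal W$. There are finitely many possibilities for $h_\psi$, so it is constant among generic members of the family. Hence $\mathcal W$ permutes the pairs $(\psi,h_\psi)$.

Suppose the active roots form a non-empty subset of $\{\pm\chi\}$, and let $kz=\ker\chi$. Each $r_\psi$ preserves $\pm\chi$, so $h_\psi\in kz$. The spaces $\mathfrak h^{\pm1}$ generate $S$, so $S\cap\mathfrak s\subseteq kz$. Cubes of root vectors also lie in $kz$. This contradicts $\mathfrak s\subseteq S_{[3]}$.

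We may now assume that no root is active. Then $S=\mathfrak h$ and the $h_\psi$ span $\mathfrak s$.

*Independent roots in $\Sigma$ have independent coroots.* Otherwise we may assume $h_\chi=h_\psi=h$. The transvection $r_\chi r_\psi$ fixes $h$ and $\eta=\chi-\psi$, and permutes the other three pairs of opposite roots cyclically. Since the coroots span $\mathfrak s$, we must have $\eta\in\Sigma$ and $h_\eta\notin kh$. But then the transvection fixes all of $\mathfrak s$.

*Each $b_\chi$ is non-degenerate.* Let $x\in\mathfrak h_\chi$ lie in its radical, and take $y\in\mathfrak h_\psi$ and $w\in\mathfrak h_{-\chi-\psi}$ with $\psi\ne-\chi$. Then $[[x,y],w]=[[x,w],y]$. If $\psi\ne\chi$, both sides vanish by independence of the coroots. If $\psi=\chi$, polarising $y^{[3]}=0$ shows that this expression is also alternating in $y,w$, so again it vanishes. The radicals therefore span an ideal, which must be zero.

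By simplicity $\Sigma$ meets at least three of the four lines of characters. Let $\chi^\perp$ be the line vanishing on $h_\chi$. The reflection $r_\chi$ fixes the line of $\chi$ and the line $\chi^\perp$, and swaps the other two. Since $\perp$ is injective on lines, all four lines occur. By equivariance they form two orthogonal pairs, say $\{\chi,\psi\}$ and $\{\eta,\eta'\}$ with $\eta=\chi+\psi$ and $\eta'=\chi-\psi$.

Let $kz=\ker\chi$. The algebra $\mathfrak h'=kh_\chi+\mathfrak h_\chi+\mathfrak h_{-\chi}$ is simple and restricted, and it embeds in $\mathfrak{psl}(W)$. The bracket modulo $\mathfrak h'$ makes $\mathfrak h^1$ and $\mathfrak h^{-1}$ dual $\mathfrak h'$-modules, of dimension at most nine. In $\mathfrak{psl}(W)$, the bracket of a plane in one root space is its annihilator in the opposite root space. So $\mathfrak h'$ is $\mathfrak{sl}(2)$ or $\mathfrak{psl}(3)$.

In the second case $\mathfrak h'$ has no fixed vector in $\mathfrak g^{\pm1}$, because $S^2W$ is irreducible. Thus $\mathfrak h^1$ is irreducible of dimension seven. This gives $\dim\mathfrak h_\psi=1$ and $\dim\mathfrak h_\eta=\dim\mathfrak h_{\eta'}=3$. The same argument for $\eta$ gives $\dim\mathfrak h_{\eta'}=1$, a contradiction. So each root space is spanned by a single vector $x_\gamma$.

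If $\mathfrak h^1\not\cong\mathbf3$, it has a factor $\mathbf2$, so $[x_\chi,x_\eta]$ and $[x_{-\chi},x_{-\eta'}]$ are non-zero. For three distinct roots with sum zero, the Jacobi identity shows that the three brackets vanish together. Hence $[x_{-\eta},[x_\eta,x_{\eta'}]]\ne0$. As $\eta'(h_\eta)=0$, we obtain the module $\mathbf3$ by using $\eta$ in place of $\chi$. ∎

**Proposition 6.4.** *If no root is active, then $\mathfrak h$ is a limit of admissible subalgebras in which all roots are active.*

*Proof.* Take $z$ as in Proposition 6.3, with $\chi(z)=0$ and $\psi(z)=1$. Let $(x,\bar x)$ vary over the irreducible normal quadric $\kappa(x,\bar x)=0$ in $\mathfrak g_\chi\times\mathfrak g_{-\chi}$. This gives subalgebras $\mathfrak k^0=\mathfrak s+kx+k\bar x$, with a base point at which $\mathfrak k^0=\mathfrak h^0$.

The operator $C=\operatorname{ad}\bar x\operatorname{ad}x$ on $\mathfrak g_\psi$ satisfies
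$$C(C+c_1)(C+c_2)=F(x)F(\bar x),$$
where $c_1,c_2$ are linear in $[x,\bar x]$. This cubic is irreducible over the function field. Indeed, a root would be a regular function, and restricting to $x\in\mathfrak{sl}(V)$ and $\bar x\in\mathfrak{sl}(W)$ would make a product of six distinct variables a cube. The characteristic polynomial of $C$ is therefore the square of the cubic.

At the base point, $\mathbf3$ corresponds to the simple root of the cubic, so it occurs exactly twice in $\mathfrak g^1$. This root extends to an étale neighbourhood, and the corresponding block $M_3(k)$ of the reduced enveloping algebra remains a matrix algebra. We obtain dual summands $Z\otimes k^2\subset\mathfrak g^1$ and $Z^*\otimes k^2\subset\mathfrak g^{-1}$, where $Z$ is a family of irreducible $3$-dimensional modules. Extend $\mathfrak h^1$ to $\mathfrak k^1=Z\otimes v$, and let $\mathfrak k^{-1}$ be its annihilator in $Z^*\otimes k^2$. This extends $\mathfrak h^{-1}$.

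Since $\Lambda^2Z\cong Z^*$, we have $[\mathfrak k^1,\mathfrak k^1]\subseteq Z^*\otimes k^2$. Generically $\mathfrak k^1$ has a basis $y,[x,y],[x,[x,y]]$ with $y\in\mathfrak g_\psi$. So Lemma 6.1(a) gives $[\mathfrak k^1,\mathfrak k^1]\subseteq\mathfrak k^{-1}$, and likewise with signs reversed.

The mixed bracket defines a map $Z\otimes Z^*\to(\mathfrak g^0\cap\mathfrak k^{0\perp})/\mathfrak k^0$. At the base point the target has only composition factors $\mathbf2$, and $\operatorname{Hom}(\mathbf3\otimes\mathbf3,\mathbf2)=0$. By semicontinuity the map vanishes nearby.

Thus $\mathfrak k=\mathfrak k^{-1}+\mathfrak k^0+\mathfrak k^1$ is a family of subalgebras through $\mathfrak h$. Simplicity is an open condition, so the generic member is admissible. It has $F(x)\ne0$, and Proposition 6.3 applies. ∎

### 6.2. Generators

**Proposition 6.5.** *Suppose all roots are active. Then some member of the family of $\mathfrak h$ is generated by $\mathfrak s$ together with $x,x'\in\mathfrak g_\chi$ and $y\in\mathfrak g_\psi$, where $\chi,\psi$ are independent and $F(x)F(y)\ne0$.*

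*Proof.* The root spaces have a common dimension $d\le3$, and Lemma 6.1(b) settles $d\le2$. Suppose $d=3$ and the assertion fails. Then generic triples generate subalgebras with $2$-dimensional root spaces. Intersecting two of these shows that a generic pair $x,y$ generates, with $\mathfrak s$, a subalgebra with $1$-dimensional root spaces.

The substitutions $(x,y)\mapsto([x,y],y)$ and $(x,y)\mapsto(x,[x,y])$ preserve this subalgebra, and are birational on the products of projectivised root spaces. On pairs of roots they generate $\mathrm{SL}_2(\mathbb F_3)$, so some composite takes $(\chi,\psi)$ to $(\psi,-\chi)$. Hence $\omega_y$ is a birational map $\mathbb P\mathfrak h_\chi\dashrightarrow\mathbb P\mathfrak h_{-\chi}$ for generic $y$.

By assumption it takes lines to lines. So on $\mathfrak h_\chi$ it is a linear form times a linear isomorphism $\theta$. In particular $\omega_y$ vanishes on a plane. This is a closed condition, so it holds for every $y\in\mathfrak h_\psi$.

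The assumption also gives $[x,x']\in\theta(kx+kx')$. Identifying $\Lambda^2\mathfrak h_\chi$ with $\mathfrak h_\chi^*$, this says that $\theta^{-1}[\cdot,\cdot]$ is an alternating form on a $3$-dimensional space. Hence the bracket $\Lambda^2\mathfrak h_\chi\to\mathfrak h_{-\chi}$ is not injective. The corresponding map in $\mathfrak{sl}(W)$ is injective, so $\mathfrak h_\chi$ contains a non-zero $\ell\in\mathfrak{sl}(V)$.

Lemma 6.1(c), with the roots interchanged, gives $F(\ell)=0$. Thus $\ell$ or its matrix square $\ell^2$ is a non-zero multiple of a long root vector $e_\alpha$. Now $\ell^2$ stabilises $\mathfrak h^{\pm1}$, which generate $S$. So it normalises $\mathfrak h$, and $\ell^2\in[\mathfrak s,\ell^2]\subseteq\mathfrak h$.

By irreducibility of $\mathcal T$, there is one $\alpha$ such that $ge_\alpha\in\mathfrak h$ for all $g\in\mathcal T$. By Lemma 6.2 these elements span an ideal, which contains $S$. However, the bracket of two orthogonal long root elements is zero or a long root element, by the Bruhat decomposition. The Engel–Jacobson theorem [Jac62, Chapter II] then shows that the long root elements of $\mathfrak h$ span a nilpotent algebra. This is a contradiction. ∎

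## 7. The Ermolaev algebra

We construct a $26$-dimensional subalgebra $L$, and then count dimensions to show that its conjugates and their limits contain all admissible subalgebras.

### 7.1. Construction

Write $V=E\oplus k$, where $E$ is a symplectic plane. The cocharacter $\lambda(t)=\operatorname{diag}(t^{-1},t^{-1},t^2)$ of $\mathrm{SL}(V)$ has differential $-z$. It grades $\mathfrak g$ in degrees $-3,\dots,3$, with
$$\mathfrak g(-1)=E\otimes S^2W,\quad \mathfrak g(2)=S^2W,\quad \mathfrak g(3)=E^*,\quad \mathfrak g(0)\cap z^\perp=\mathfrak{sl}(E)\oplus\mathfrak{sl}(W).$$
Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak p=\mathfrak g(\ge0)$.

Write also $W=E\oplus kw_0$, and let $H=\mathrm{SL}(E)$ act on both $V$ and $W$. For $v\in E$ define the rank one operators $u_v:w_0\mapsto v$ and $u'_v:v'\mapsto\langle v,v'\rangle w_0$ on $W$. Their sum $p_v$ satisfies
$$p_v^3=0,\qquad[p_v,p_{v'}]=-\langle v,v'\rangle1_W.$$
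So $K=kz+\{p_v:v\in E\}$ is a Heisenberg algebra acting irreducibly on $W$. Put $L(0)=K\oplus\operatorname{Lie}H$. This is totally isotropic of dimension $6=\frac12\dim\mathfrak g(0)$.

The centre of $K$ acts on $S^2W$ and $W^*$ by the same non-zero scalar. Comparing $H$-characters gives $S^2W\cong W^*\otimes E$, with $K$ acting on the first factor. Therefore
$$\mathfrak g(-1)\cong W^*\oplus(W^*\otimes S^2E)$$
is a sum of irreducible $L(0)$-modules of dimensions $3$ and $9$. Let $L(-1)$ be the first, let $L(1)$ be its annihilator in $\mathfrak g(1)$, and set
$$L=L(-1)\oplus L(0)\oplus L(1)\oplus\mathfrak g(2)\oplus\mathfrak g(3).$$

**Proposition 7.1.** *The space $L$ is a simple, admissible, maximal subalgebra of dimension $26$, and $\dim N_G(L)=21$.*

*Proof.* The $L(0)$-module $\mathfrak g(-2)$ is irreducible of dimension six, so $[L(-1),L(-1)]=0$. Since $L=L^\perp$, invariance of $\kappa$ gives the remaining inclusions for a subalgebra. It contains a conjugate of $\mathfrak s$, and so is restricted.

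For simplicity it suffices to consider graded ideals. The components of non-zero degree are irreducible, $L(0)$ is faithful on $L(-1)$, and $L(-1)$ centralises neither $\mathfrak g(2)$ nor $\mathfrak g(3)$. Having odd dimension, $L(-1)$ is not stable under $\mathfrak{sl}(E)\subset\mathfrak{sl}(V)$. Hence the ideal $[L(-1),L(1)]$ of $L(0)$ is not contained in $K$, and so equals $L(0)$. Every non-zero graded ideal therefore contains $L(-1)$, and then all of $L$. As $\mathfrak g/L\cong L^*$ is irreducible, $L$ is maximal.

Let $\mathfrak n\subseteq L$ be the Lie algebra of the reduced group $N_G(L)$. An element of $C_G(\lambda)$ normalising $L$ acts symplectically on $\{p_v\}$. Modulo $H$ it centralises $K$, hence $\operatorname{End}W$, and hence $\mathfrak{sl}(E)$. So $\mathfrak n(0)=kz+\operatorname{Lie}H$.

Up to terms of degree at least three, an element of $R_u(P)$ acts as
$$1+\operatorname{ad}b+\tfrac12(\operatorname{ad}b)^2+\operatorname{ad}b',\qquad b\in\mathfrak g(1),\ b'\in\mathfrak g(2).$$
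It normalises $L$ whenever $b\in L(1)$. So $\mathfrak n\supseteq L(\ge1)$.

It remains to prove $\mathfrak n(-1)=0$. The space $L(-1)$ contains no non-zero tensor $v\otimes Q$, since it is $K$-irreducible and $H$-stable. For $a\in\mathfrak n(-1)$, both $u_v$ and $u'_v$ are orthogonal to $[a,L(1)]\subseteq\mathfrak n(0)$, so they map $a$ into $L(-1)$.

If $\mathfrak n(-1)\ne0$, we can choose $a\ne0$ to be $H$-invariant or of weight one. In the first case $a\in E\otimes Ew_0$, and $[u'_v,a]$ is a non-zero element of $E\otimes w_0^2$. In the second case take $v$ of weight one. Then $u_v$ and $u'_v$ kill $a$, which forces $a\in E\otimes v^2$. Both are impossible. ∎

### 7.2. Uniqueness

Fix independent roots $\chi,\psi$. Let $\mathcal Z\subset\mathfrak g_\chi\times\mathfrak g_\chi\times\mathfrak g_\psi$ be the set of $(x,x',y)$ satisfying
$$F(x)F(y)\ne0,\qquad\kappa(x',\omega_y(x))=0,\qquad\kappa(x,\omega_y(x'))=0.$$
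Both equations hold in any totally isotropic subalgebra.

**Lemma 7.2.** *The variety $\mathcal Z$ is irreducible of dimension $16$.*

*Proof.* Every component has dimension at least $16$. Project to $(x,y)$. By Lemma 6.1(b), the first equation defines a hyperplane in $x'$. The second is given by a quadratic form $q_{x,y}(x')$. If $y_0$ is as in Lemma 6.1(c), then $q_{x,y_0}=cD(\cdot,\cdot,x)$ has rank $3,4,6$ when $x$ has rank $1,2,3$. So the generic fibre is an irreducible quadric of dimension four.

The fibre has dimension five exactly when $q_{x,y}$ vanishes on the hyperplane. It suffices to show that this does not happen along a divisor. Such a divisor would be defined by a bihomogeneous polynomial $\Theta(x,y)$, with $\operatorname{rank}q_{x,y}\le2$ wherever $\Theta=0$. Taking $y=y_0$ shows that $\Theta$ does not involve $x$.

Hence, for some fixed $y$ with $F(y)\ne0$, the first equation implies the second whenever $F(x)\ne0$. The polynomial $\kappa(x',\omega_y(x))$ is irreducible. Indeed it is linear in $x'$, and a factor involving only $x$ would have degree at most two while vanishing only on the irreducible cubic $F=0$. So it divides the non-zero polynomial $\kappa(x,\omega_y(x'))$. Their degrees in $x$ are two and one, a contradiction. ∎

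**Proposition 7.3.** *Every admissible subalgebra is contained in a member of the closure $\overline{G\cdot L}$ in the Grassmannian.*

*Proof.* Apply Section 6 to $L$. All its roots are active, since $\dim L\ne10$. By Lemma 6.2 and Proposition 7.1, the closure $\mathcal X$ of its family has dimension at least $28-21=7$. The set
$$\{(L',x,x',y):L'\in\mathcal X,\ x,x'\in L'_\chi,\ y\in L'_\psi\}$$
is irreducible of dimension at least $16$, and its projection to $(x,x',y)$ is proper.

For suitable $\chi,\psi$, Proposition 6.5 gives a point of $\mathcal Z$ whose fibre is a single point. So the image is closed of dimension at least $16$, and by Lemma 7.2 it contains $\mathcal Z$. All pairs $(\chi,\psi)$ are conjugate under $N_G(\mathfrak s)$. The result now follows from Proposition 6.5 when all roots are active, and from Proposition 6.4 otherwise. ∎

**Theorem 7.4.** *Every primitive semisimple maximal subalgebra $\mathfrak m$ is conjugate to $L$.*

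*Proof.* By Theorem 5.4 and Proposition 7.3, $\mathfrak m\in\overline{G\cdot L}=G\cdot\overline{P\cdot L}$. We may assume $\mathfrak m\in\overline{P\cdot L}$. Then $\mathfrak m=\mathfrak m^\perp$ and
$$\mathfrak g(\ge2)\subset\mathfrak m\subset\mathfrak g(\ge-1),\qquad\dim(\mathfrak m\cap\mathfrak p)\ge23,\qquad\dim\big(\mathfrak m\cap(kz+\mathfrak g(\ge1))\big)\ge18.$$
The simple ideal $S$ has codimension at most two, so it meets $\mathfrak g(\ge2)$ and cannot lie in $\mathfrak p$.

A restricted subalgebra of codimension $n$ in $\mathfrak m$ that does not contain $S$ gives, by coinduction, an embedding $\mathfrak m\hookrightarrow W(n;\underline1)$. Since $\dim W(2;\underline1)=18$, this requires $n\ge3$. Hence $\dim(\mathfrak m\cap\mathfrak p)=23$, and by duality $\dim(\mathfrak m\cap\mathfrak g(\ge1))=17$. So $\mathfrak m$ meets $z+\mathfrak g(\ge1)$. Taking a semisimple part and conjugating by $R_u(P)$, we may assume $z\in\mathfrak m$. Then $\mathfrak m$ is graded.

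The module $\mathfrak m(-1)$ is irreducible, since a proper non-zero submodule would give a subalgebra of codimension one or two not containing $S$. It is faithful for $\mathfrak m(0)$, since its annihilator generates an ideal inside $\mathfrak p$. So $\mathfrak m(0)$ has no non-zero ideal of nilpotent elements.

In particular $\mathfrak m(0)\cap\mathfrak{sl}(E)=0$. Being maximal totally isotropic in $\mathfrak g(0)$, the algebra $\mathfrak m(0)$ therefore projects onto $\mathfrak{sl}(E)$. The kernel $K'\subset\mathfrak{sl}(W)$ is $3$-dimensional, and its elements have scalar cubes. So it is abelian or Heisenberg.

If $K'$ is abelian, Lemma 2.2 shows that $\mathfrak m(-1)$ kills the copy of $K'$ in $J^0=J(0)$. The $\mathfrak m$-module generated by this copy lies in $J(\ge0)$, and so generates a proper $\mathfrak m$-stable subalgebra. This contradicts primitivity.

Hence $K'$ is Heisenberg, and conjugating by $\mathrm{SL}(W)$ gives $K'=K$. The orthogonal complement of $K$ in $\mathfrak{sl}(W)$ is $K+\mathfrak{sl}(E)$. So $\mathfrak m(0)/K$ is the graph of an automorphism of $\mathfrak{sl}(E)$. Conjugating by $\mathrm{SL}(E)\subset\mathrm{SL}(V)$, we obtain $\mathfrak m(0)=L(0)$. This forces $\mathfrak m(-1)=L(-1)$ and $\mathfrak m=L$. ∎

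## 8. Finishing the classification

*Proof of Theorem 1.* By Proposition 3.2 and Theorems 4.2 and 7.4, a non-regular maximal subalgebra is conjugate to $\mathfrak e$, to $\mathfrak a$, to $L$, or to the stabiliser $\mathfrak w'$ of a subalgebra $\mathcal O_2$. The last is unique up to conjugacy by Lemma 3.1. We check that all four occur.

The algebra $L$ is maximal by Proposition 7.1. The algebra $\mathfrak w'$ is not simple: in the notation of Proposition 4.1, it contains $a_3$, which kills $B$, and $a_1$, which does not. Purslow [Pur18a, Pur18b] proves that $\mathfrak g$ has maximal subalgebras $\mathrm{Er}(1;1)^{(1)}$ and $\mathfrak w$, both of dimension $26$, and only the first is simple. They must therefore be conjugate to $L$ and $\mathfrak w'$ respectively.

Only the parabolics and $B_4$ have larger dimension than $\mathfrak e$, so $\mathfrak e$ is maximal by Proposition 3.3.

Since $\mathfrak a$ is primitive, it is maximal unless it lies in a conjugate $L'$ of $L$. Let $z$ span the centre of $\mathfrak{sl}(3)\subset\mathfrak a$. The action described in Proposition 4.1 has $V\cong W^*$. Thus $\mathfrak g^1\cong W^*\otimes S^2W$, whose composition factors have dimensions $3$ and $15$. But Lemma 6.2 shows that $L'\cap\mathfrak g^1$ would be a submodule of dimension $9$. So $\mathfrak a$ is maximal. ∎

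*Proof of Theorem 2.* Let $G$ have type $G_2$ and let $I$ be the short root ideal. Then $\mathfrak g/I\cong\mathbb O_0\cong\mathfrak{psl}(3)$, and through the special isogeny $G$ induces all of $\operatorname{Aut}\mathbb O$ on this quotient. A maximal subalgebra $\mathfrak m$ is self-normalising and restricted.

Suppose $I\subseteq\mathfrak m$. By Engel's theorem, $\mathfrak m/I$ contains a non-zero toral element $h$. Such elements are conjugate, and $\mathbb O_0=kh\oplus U\oplus U^*$ under the stabiliser $\mathrm{SL}(U)$ of $h$. The brackets on $U$ and $U^*$ are vector products. So every proper subalgebra containing $h$ lies in a subalgebra $kh\oplus\Pi\oplus\Pi'$, where $\Pi,\Pi'$ are planes with $\Pi^\perp\subset\Pi'$. These are conjugate under $\mathrm{SL}(U)$ (compare [Rac74]), and give one class of dimension $12$.

Otherwise $\mathfrak m+I=\mathfrak g$. Then $\mathfrak m$ has toral elements outside $I$, and all such elements are long. Lemma 2.1 holds with the same proof. If $\mathfrak m$ were not regular, the argument of Theorem 5.4 would show that these elements span an ideal inside $\operatorname{Lie}N_G(\mathfrak m)$. This ideal maps onto $\mathfrak{psl}(3)$, so $N_G(\mathfrak m)$ would have rank two, a contradiction.

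We may therefore assume $\mathfrak t\subseteq\mathfrak m$. Let $z$ span $\mathfrak t\cap I$. Its centraliser in $\mathfrak g$ is the long root $\mathfrak{sl}(3)$, and its centraliser in $I$ is $kz$. Hence $\mathfrak{sl}(3)\subseteq\mathfrak m$. The other two eigenspaces of $z$ are irreducible, and each generates the other under the bracket. So $\mathfrak{sl}(3)$ is maximal and equals $\mathfrak m$. ∎
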